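\documentclass{article}
\usepackage{amsmath,amssymb}

\newcommand{\id}{\mathbf{I}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\re}{\operatorname{Re}}

\newtheorem{theor}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newenvironment{proof}{\noindent{\bf Proof.}}{\begin{flushright}$\blacksquare$\end{flushright}}

\title{Only Gaussian Eavesdroppers Can Prevent Secrecy\\ on the MIMO Wiretap Channel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the MIMO wiretap channel in which the legitimate receiver has
Gaussian noise, while the additive noise of the eavesdropper has an
arbitrary law and may depend arbitrarily on that of the receiver. For an
eavesdropper whose channel matrix has full row rank, we determine exactly
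when secrecy is impossible, both without and with two-way public
discussion. Without discussion, the relevant part of her noise must be
exactly Gaussian. Any other law, however small its variance, leaves a
positive secrecy capacity at every power. With discussion, the two noises
must be jointly Gaussian, and their cross-covariance must be symmetric and
dominate the covariance of her noise. Both conditions are necessary and
sufficient, and both can fail if she has one more antenna.
\end{abstract}

\section{Introduction}

Physical layer security is usually explained by an advantage: Alice can
send secrets to Bob if his channel is better than that of the eavesdropper
Eve in some direction. The secrecy capacity of the Gaussian MIMO wiretap
channel \cite{OH,KW,LS} makes this precise. It vanishes exactly when Eve
is at least as strong as Bob in every direction.

This conclusion assumes that Eve's noise is Gaussian, although Alice and
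Bob know less about Eve's receiver than about any other part of the
system. We ask which noises allow Eve to prevent secrecy altogether. The
answer is rigid: within the class considered here, only Gaussian ones do.

\subsection{Secrecy with and without a public channel}

Alice uses a memoryless channel $\ell$ times. Her inputs are $X^\ell$, Bob
receives $Y^\ell$, and Eve receives $Z^\ell$. Alice and Bob have private
randomness, and the inputs satisfy $\sum_t\E|X_t|^2\leq \ell P$, where
$P>0$.

\begin{definition}
The {\em secrecy capacity} $C_S$ is the supremum of the rates $R$ such
that, for every $\epsilon>0$ and all large $\ell$, Alice can encode a
uniform message $K$ of $\lfloor\ell R\rfloor$ bits so that Bob decodes it
with error probability at most $\epsilon$ and
$H(K|Z^\ell)\geq \ell(R-\epsilon)$.
\end{definition}

In the model of Maurer \cite{Maurer} and of Ahlswede and Csisz\'ar
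\cite{AC}, Alice and Bob may also exchange messages on a noiseless public
channel, in both directions and at any time. Alice's inputs may depend on
earlier messages. Eve reads the whole transcript $F$.

\begin{definition}
The {\em key capacity} $C_K$ is the supremum of the rates $R$ such that,
for every $\epsilon>0$ and all large $\ell$, Alice and Bob can compute keys
$K_A,K_B$ of at most $\ell R$ bits with $\Pr(K_A\neq K_B)\leq\epsilon$ and
$H(K_A|Z^\ell,F)\geq\ell(R-\epsilon)$.
\end{definition}

A secret message is a key, so $C_S\leq C_K$. The first quantity depends
only on the two marginal channels. The second also depends on how they are
coupled.

\subsection{Previous work}

The wiretap channel is due to Wyner \cite{Wyner}, and its scalar Gaussian
version was solved in \cite{LH}. The MIMO capacity was found by Oggier and
Hassibi \cite{OH}, Khisti and Wornell \cite{KW}, and Liu and Shamai
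\cite{LS}. The converses of \cite{OH,KW} optimize over a correlation $A$
between the two noises, which has no effect on $C_S$. With a public
channel, $A$ becomes a genuine parameter of the problem.

For a general channel, Csisz\'ar and K\"orner \cite{CK} showed that $C_S=0$
exactly when Eve is less noisy than Bob in the sense of \cite{KM}. This
condition involves all input distributions. Makur and Polyanskiy \cite{MP}
expressed it through the $\chi^2$ divergence. They also showed that, for
additive noise on finite groups, it is strictly weaker than degradedness.
Degradedness itself is well understood for additive noise, see \cite{Leh}:
by Cram\'er's theorem \cite{Cramer}, only a Gaussian noise can be completed
to a Gaussian one. We prove that the weaker order is just as rigid. The
last step of our argument is Cram\'er's. The new point is to obtain the
growth bound and the absence of zeros that he needs, when no convolution
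identity is available.

Less is known about $C_K$. For independent Gaussian noises it is a
conditional mutual information \cite{AC,WBS}, and Gaussian sources with
one-way discussion are treated in \cite{WO}. With two-way discussion,
positivity was characterized by Orlitsky and Wigderson \cite{OW} and by
Gohari, G\"unl\"u and Kramer \cite{GGK}, through conditions that range over
all block lengths. We use the protocol of \cite{GGK} as a tool. The key
capacity vanishes if Eve can degrade her observation so as to make Alice
and Bob conditionally independent \cite{MW}. Pauwels, Gisin and Renner
\cite{PGR} recently proved that this condition is not necessary for finite
sources. For the channels studied here it is necessary, and a linear
degradation suffices.

\subsection{The MIMO wiretap channel with arbitrary noise}

We use real vectors. A complex channel is a real one with twice the
dimensions. The model is
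\begin{eqnarray*}
Y&=&H_MX+V_M,\\
Z&=&H_EX+V_E,
\end{eqnarray*}
with $X\in\R^n$, $Y\in\R^{n_M}$ and $Z\in\R^{n_E}$. Our assumptions are as
follows.
\begin{itemize}
\item The fixed matrix $H_M$ is arbitrary. The fixed matrix $H_E$ has rank
$n_E$, so that $n_E\leq n$.
\item The noise $V_M$ is Gaussian with mean zero and covariance $\id$.
\item The law of $V_E$ is arbitrary, and so is its dependence on $V_M$. No
density and no moment is assumed. The pairs $(V_M,V_E)$ are i.i.d.\ in
time and independent of the private randomness.
\item The matrices and the joint law of the noises are known to everyone.
\end{itemize}
Gaussian vectors are allowed to have any mean and a singular covariance.
If $\ker H_E\subseteq\ker H_M$, there is a unique matrix $G$ with
$H_M=GH_E$. We then set
\[
U=GV_E,\qquad\mbox{so that}\qquad GZ=H_MX+U.
\]
Thus $U$ is Eve's noise, referred to Bob's antennas. When they exist, we
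write $K_U=\Cov(U)$ and $S=\Cov(V_M,U)$.

\begin{theor}\label{th:main}
If $\ker H_E\not\subseteq\ker H_M$, then $C_K\geq C_S>0$. Otherwise, for
every $P>0$:
\begin{enumerate}
\item $C_S=0$ if and only if $U$ is Gaussian and $K_U\preceq\id$.
\item $C_K=0$ if and only if $(V_M,U)$ is jointly Gaussian and
\[
S=S^T\succeq K_U.
\]
\end{enumerate}
\end{theor}

Here are three consequences.
\begin{itemize}
\item Suppose that Eve's thermal noise is far weaker than Bob's, and that a
small independent uniform error, as produced by a dithered quantizer, is
added at each of her antennas. If $H_M\neq0$, then $C_S>0$.
\item Suppose that the noises are jointly circularly symmetric complex
Gaussian, with identity covariances and $A=\E[V_MV_E^*]$, and that
$H_M=GH_E$. Part 1 is the known condition $H_M^*H_M\preceq H_E^*H_E$. Part
2 says that $AG^*$ is Hermitian and $AG^*\succeq GG^*$. The choice $A=G$,
used in \cite{OH} for a stronger eavesdropper, is one solution.
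\item With one complex antenna at each terminal and $G\neq0$, the last
condition says that $A/G$ is real and at least $1$. Any other phase of $A$
gives $C_K>0$, however strong Eve is.
\end{itemize}

We state the limits of the result at once. It decides whether the
capacities are positive, and it does not compute them. The rates given by
the proof can be extremely small. The assumption on the rank of $H_E$
cannot be dropped, as Section \ref{sec:more} shows.

Section \ref{sec:ach} proves that secrecy is achievable whenever the
conditions of Theorem \ref{th:main} fail. Section \ref{sec:conv} proves
that it is impossible when they hold.

\section{On the Achievability}\label{sec:ach}

We assume that a capacity is zero and deduce the stated conditions. After
deriving two tests in Subsection \ref{sec:tests}, we proceed in three
steps.

First (Subsection \ref{sec:step1}), Alice modulates the density of a very
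wide input by a complex exponential. A zero of the moment generating
function of $U$ would hide this modulation from Eve, while Bob always
sees some of it. This leads to the Gaussianity of $U$.

Second (Subsection \ref{sec:step2}), Bob uses the public channel to select
samples, which tilts the joint law of the noises. The first step applies
to every tilt, and this forces joint Gaussianity.

Third (Subsection \ref{sec:step3}), Alice and Bob multiply many samples.
If $S$ is not symmetric, a phase accumulates in their correlation, but not
in Eve's estimates.

Throughout this section, Alice may use any input with $\E|X|^2<\infty$. She
meets the power constraint by sending $0$ in a large enough fraction of the
slots, which keeps a positive rate positive. For a complex random variable
we write $\|h\|^2=\E|h|^2$.

\subsection{Two tests}\label{sec:tests}

We rely on two standard coding theorems, in which $Z$ may have any
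alphabet.
\begin{itemize}
\item A memoryless wiretap channel with binary input $T$ supports the
secrecy rate $I(T;Y)-I(T;Z)$ \cite{CK,BL}.
\item From i.i.d.\ copies of $(K,K',Z)$, where $K$ and $K'$ are bits held
by Alice and Bob, public discussion yields the key rate $H(K|Z)-H(K|K')$
\cite{AC,Maurer}.
\end{itemize}
The first test is the $\chi^2$ form of the less noisy condition \cite{MP}.

\begin{prop}\label{prop:ln}
If $C_S=0$, then for every input and every square integrable complex $f(X)$,
\begin{equation}\label{eq:ln}
\|\E[f|Y]\|\leq\|\E[f|Z]\|.
\end{equation}
\end{prop}
\begin{proof}
Let $f$ first be real and bounded, with mean zero. Define a uniform bit $T$
by $\Pr(T=\pm1|X)=(1\pm\epsilon f(X))/2$. Alice can use $T$ as her input and
draw $X$ given $T$, with $\E[|X|^2\,|\,T]\leq2\E|X|^2$. In nats,
\[
I(T;Y)=\frac{\epsilon^2}{2}\|\E[f|Y]\|^2+O(\epsilon^4),
\]
and the same holds for $Z$. Since $I(T;Y)\leq I(T;Z)$, we get
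(\ref{eq:ln}). Adding a constant to $f$ adds the same amount to the squares
of both sides. The general case follows by approximation in $L^2$ and by
separating real and imaginary parts.
\end{proof}

The second test rests on the swapping protocol of \cite{GGK}. We include
the proof, since our alphabets are continuous and our weights are unbounded.

\begin{prop}\label{prop:key}
Let $C_K=0$, and consider $k$ channel uses with i.i.d.\ inputs. Let
$b(Y^k)\geq0$ satisfy $0<\E b<\infty$. Denote by $\E_b$ and $\|\cdot\|_b$ the
expectation and the norm for the law tilted by $b/\E b$. Then, for all
complex $f(X^k)$ and $g(Y^k)$ of finite norm $\|\cdot\|_b$,
\begin{equation}\label{eq:key}
4\re\E_b[f\bar g]\leq\|\E_b[f+g|Z^k]\|_b^2.
\end{equation}
In particular, for $k=1$, inequality (\ref{eq:ln}) holds under the tilted
law.
\end{prop}
\begin{proof}
Let $a_\pm(X^k)$ and $b_\pm(Y^k)$ be nonnegative, with all
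$p_{ij}=\E[a_ib_j]$ finite. We first show that
\begin{equation}\label{eq:bhat}
\beta:=\E\sqrt{\E[a_+b_+|Z^k]\,\E[a_-b_-|Z^k]}\leq\sqrt{p_{+-}p_{-+}}.
\end{equation}
Suppose that this fails. By monotone convergence, it still fails after the
four functions are truncated at a high level. By homogeneity, we may then
assume that they are at most $1/2$. In each block of $k$ uses, Alice draws
a label $+$ or $-$ with probabilities $a_+$ and $a_-$, and otherwise a
blank. Bob does the same with $b_\pm$.

Take a group of $2m$ blocks. Each party announces whether its labels form
one of the two words $(+-)^m$ and $(-+)^m$. The group is kept if both do,
which has positive probability. The two words then define bits $K$ and
$K'$. Set
\[
r=\frac{\beta^2}{p_{++}p_{--}},\qquad
r'=\frac{p_{+-}p_{-+}}{p_{++}p_{--}},
\]
so that $r'<r\leq1$. In a kept group, $\delta=\Pr(K\neq K')\leq r'^m$. Hence
$H(K|K')=O(mr'^m)$.

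Let $Q_\pm$ be the law of $Z^k$ given that both labels equal $\pm$. Given
$K=K'$, the bit $K$ is uniform, and Eve sees $m$ independent samples from
$Q_+\times Q_-$ or from $Q_-\times Q_+$. The Chernoff function
$s\mapsto\int p^sq^{1-s}$ of these two laws is convex and symmetric about
$1/2$, where it equals $r$. By Chernoff's theorem \cite{Chernoff}, her least
error probability is $r^me^{-o(m)}$. The conditional entropy of a bit is at
least twice that probability, so her equivocation about $K$ is at least
$2(1-\delta)r^me^{-o(m)}$ bits. For large $m$ this exceeds $H(K|K')$. Thus
$C_K>0$, a contradiction, and (\ref{eq:bhat}) is proved.

Now let $f$ and $g$ be real and bounded. Take $a_\pm=1\pm\epsilon f$ and
$b_\pm=b(1\pm\epsilon g)$, and put $h=\E_b[f+g|Z^k]$ and $c=\E_b[fg|Z^k]$.
After division by $\E b$, the left side of (\ref{eq:bhat}) is
\[
\E_b\sqrt{(1+\epsilon^2c)^2-\epsilon^2h^2}
=1+\epsilon^2\Big(\E_b[fg]-\tfrac12\|h\|_b^2\Big)+O(\epsilon^4).
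\]
The right side is at most $(p_{+-}+p_{-+})/(2\E b)=1-\epsilon^2\E_b[fg]$. This
gives (\ref{eq:key}). It extends to all $f$ and $g$ by approximation and by
separating real and imaginary parts.

Finally, choose $g=\E_b[f|Y]$. Then (\ref{eq:key}) and the triangle
inequality give $2\|g\|_b\leq\|\E_b[f|Z]\|_b+\|g\|_b$, which is
(\ref{eq:ln}).
\end{proof}

Suppose that $H_Ex_0=0$ and $H_Mx_0\neq0$. Send $X=\xi x_0$, with $\xi$
standard Gaussian, and take $f=\xi$. The right side of (\ref{eq:ln}) is zero
and the left side is not, so $C_S>0$. This proves the first sentence of
Theorem \ref{th:main}.

From now on $H_M=GH_E$. Since $H_E$ is onto, Alice can give $H_EX$ any law
of finite power. For the rest of this section we rename $H_EX$ as $X$, so
that
\begin{equation}\label{eq:red}
Y=GX+V_M,\qquad Z=X+V_E,\qquad X\in\R^{n_E}.
\end{equation}

\subsection{The noise of the eavesdropper is Gaussian}\label{sec:step1}

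\begin{prop}\label{prop:gauss}
Consider the channel (\ref{eq:red}), where $V_M$ is Gaussian with covariance
$\id$ and any mean. Suppose that (\ref{eq:ln}) holds for all nondegenerate
Gaussian inputs. Then $U=GV_E$ is Gaussian and $K_U\preceq\id$.
\end{prop}
\begin{proof}
Shifting $Y$ changes nothing, so we take $V_M$ centered. Let
$\Phi(\zeta)=\E e^{\zeta^TU}$. We claim that $\Phi$ is finite on $\R^{n_M}$,
and that
\begin{equation}\label{eq:mgf}
|\Phi(\zeta)|^2\geq e^{-|\zeta|^2}\,\Phi(2\re\zeta)
\qquad\mbox{for all }\zeta\in\C^{n_M}.
\end{equation}
Fix $\zeta$, and set $\eta=G^T\zeta$ and $\theta=\re\eta$. Let
$\gamma_\sigma$ be the centered Gaussian density on $\R^{n_E}$ with
covariance $\sigma^2\id$. We use the Gaussian input density and the function
\[
\mu(x)=c^{-1}e^{-2\theta^Tx}\gamma_\sigma(x),\qquad f(x)=e^{\bar\eta^Tx},
\]
where $c$ is the normalizing constant. Note that $\E e^{2\theta^TX}=1/c$.

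\begin{enumerate}
\item {\bf Bob's side.}
Let $g=e^{\bar\zeta^TY}$. Then $\E[f\bar g]=e^{\zeta^T\zeta/2}/c$ and
$\|g\|^2=e^{2|\re\zeta|^2}/c$. By the Cauchy--Schwarz inequality,
\[
c\,\|\E[f|Y]\|^2\geq c\,\frac{|\E[f\bar g]|^2}{\|g\|^2}=e^{-|\zeta|^2}.
\]

\item {\bf Eve's side.}
Write $V=V_E$. The density of $Z$ is $\E\mu(z-V)$, and
$\mu(x)f(x)=c^{-1}e^{-\eta^Tx}\gamma_\sigma(x)$. Therefore
\[
c\,\|\E[f|Z]\|^2=Q_\sigma:=\int
\frac{|\E[e^{\eta^TV}\gamma_\sigma(z-V)]|^2}
{\E[e^{2\theta^TV}\gamma_\sigma(z-V)]}\,dz.
\]
The expectations inside the integral are finite, because of the Gaussian
factor. Inequality (\ref{eq:ln}) now reads $Q_\sigma\geq e^{-|\zeta|^2}$.

\item {\bf The limit of wide inputs.}
Choose $R\leq R'$ with $\Pr(|V|\leq R)>0$. By Cauchy--Schwarz,
\begin{multline*}
|\E[e^{\eta^TV}\gamma_\sigma(z-V);|V|>R]|^2\\
\leq\E[e^{2\theta^TV}\gamma_\sigma(z-V)]\;\E[\gamma_\sigma(z-V);|V|>R],
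\end{multline*}
and the last factor integrates to $\Pr(|V|>R)$. We apply the triangle
inequality in $L^2(dz)$, decrease the denominator, and substitute
$z=\sigma w$. This gives
$\sqrt{Q_\sigma}\leq\sqrt{Q'_\sigma}+\sqrt{\Pr(|V|>R)}$, where
\[
Q'_\sigma=\int
\frac{|\E[e^{\eta^TV}\gamma_1(w-V/\sigma);|V|\leq R]|^2}
{\E[e^{2\theta^TV}\gamma_1(w-V/\sigma);|V|\leq R']}\,dw.
\]
For $\sigma\geq1$, Cauchy--Schwarz bounds this integrand by the integrable
function $\sup_{|v|\leq R}\gamma_1(w-v)$. Letting $\sigma\to\infty$, we get
by dominated convergence
\[
e^{-|\zeta|^2/2}\leq
\frac{|\E[e^{\zeta^TU};|V|\leq R]|}
{\sqrt{\E[e^{2\re\zeta^TU};|V|\leq R']}}+\sqrt{\Pr(|V|>R)}.
\]
Let $R'\to\infty$, and then $R\to\infty$. If $\Phi(2\re\zeta)$ were
infinite, the right side would tend to zero. So $\Phi$ is finite on all
real vectors, and the same limit gives (\ref{eq:mgf}).
\end{enumerate}

Fix a real vector $a$, and put $\Lambda(t)=\log\Phi(ta)$. For $t>0$,
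inequality (\ref{eq:mgf}) with $\zeta=ta$ gives
\[
\frac{\Lambda(2t)}{2t}\leq\frac{\Lambda(t)}{t}+\frac{t|a|^2}{2}.
\]
Summing over $t=1/2,1/4,\ldots$, we obtain
\begin{equation}\label{eq:subg}
\log\Phi(a)\leq a^T\E U+\tfrac12|a|^2\qquad\mbox{for all real }a.
\end{equation}
By (\ref{eq:mgf}), the function $s\mapsto\Phi(sa)$ has no complex zero. Lemma
\ref{lem:had} in the Appendix then shows that $a^TU$ is Gaussian. This holds
for every $a$, so $U$ is Gaussian. Finally, (\ref{eq:subg}) says that
$K_U\preceq\id$.
\end{proof}

Propositions \ref{prop:ln} and \ref{prop:gauss} prove the necessity in part 1
of Theorem \ref{th:main}.

\subsection{The two noises are jointly Gaussian}\label{sec:step2}

\begin{prop}\label{prop:joint}
If $C_K=0$, then $(V_M,U)$ is jointly Gaussian.
\end{prop}
\begin{proof}
For a real vector $w$, take
\[
b(Y)=e^{w^TY}=e^{w^TGX}e^{w^TV_M}
\]
in Proposition \ref{prop:key}, with a Gaussian input. Under the tilted law,
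the input remains independent of the noises. Its law is tilted by
$e^{w^TGx}$, which only moves its mean, so every nondegenerate Gaussian input
can be obtained. The law of $(V_M,V_E)$ is tilted by $e^{w^TV_M}$, so $V_M$
is Gaussian with mean $w$ and covariance $\id$. Proposition \ref{prop:gauss}
therefore applies. It shows that $U$ is Gaussian under each of these tilts,
including $w=0$.

Fix real vectors $a$ and $a'$, and define
\[
\Psi(s,t)=\E\exp(s\,a^TV_M+t\,a'^TU).
\]
Both marginals are Gaussian. By Cauchy--Schwarz, $\Psi$ is entire on $\C^2$,
and $|\Psi(s,t)|\leq e^{C(1+|s|^2+|t|^2)}$ for some $C$. Since
$\Psi(s,0)=e^{s^2|a|^2/2}$ has no zero, the functions
\[
m(s)=\frac{\partial_t\Psi(s,0)}{\Psi(s,0)},\qquad
v(s)=\frac{\partial_t^2\Psi(s,0)}{\Psi(s,0)}-m(s)^2
\]
are entire. For real $s$, they are the mean and the variance of $a'^TU$ under
the tilt $w=sa$. That variable is Gaussian, so
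\[
\Psi(s,t)=\Psi(s,0)\exp\big(tm(s)+t^2v(s)/2\big)
\]
for real $s$ and all $t$. Both sides are entire in $s$, so the identity holds
on $\C^2$. In particular, $\Psi$ has no zero. Lemma \ref{lem:had}, applied to
$s\mapsto\Psi(s,s)$, shows that $a^TV_M+a'^TU$ is Gaussian.
\end{proof}

\subsection{The cross-covariance is symmetric and dominant}\label{sec:step3}

\begin{prop}\label{prop:cov}
If $C_K=0$, then $S=S^T\succeq K_U$.
\end{prop}
\begin{proof}
Shifting $Z$, we may assume that $\E U=0$. Let $\Pi$ be the orthogonal
projection onto the range $\mathcal R$ of $G$. Since $U\in\mathcal R$, we have
$S\Pi=S$ and $K_U=\Pi K_U\Pi$.

We first remove the part of Eve's observation that is not known to be
Gaussian. Take $X=X_1+\sigma\Xi$. Here $\Xi$ is an independent standard
Gaussian vector on $\ker G$, and $X_1$ is orthogonal to $\ker G$ and chosen so
that $\tilde X=GX_1$ is centered Gaussian with covariance $\Pi$. Then
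\[
Y=\tilde X+V_M,\qquad Z':=GZ=\tilde X+U.
\]
The rest of $Z$ is its projection onto $\ker G$, which is masked by
$\sigma\Xi$. Apply (\ref{eq:key}) with $b=1$, and let $\sigma\to\infty$. By
Lemma \ref{lem:jam} in the Appendix,
\begin{equation}\label{eq:key2}
4\re\E[f\bar g]\leq\|\E[f+g|Z'^k]\|^2
\end{equation}
for all $k$ and all square integrable $f(\tilde X^k)$ and $g(Y^k)$.

By Proposition \ref{prop:joint}, the triple $(\tilde X,Y,Z')$ is Gaussian. Let
$L=\Pi+K_U$ be the covariance of $Z'$, and let $L^+$ be its inverse on
$\mathcal R$, extended by zero. For complex vectors $u=\Pi u$ and $v$,
\[
\E[u^*\tilde X|Z']=u^*L^+Z',\qquad
\E[v^*Y|Z']=v^*(\Pi+S)L^+Z',
\]
and $\E[u^*\tilde X\,\overline{v^*Y}]=u^*v$.

\begin{enumerate}
\item {\bf Symmetry.}
Given $v$, choose $u=(\Pi+S^T)v$. The two conditional expectations are then
equal. Set
\[
f=\prod_{i=1}^ku^*\tilde X_i,\qquad g=-\prod_{i=1}^kv^*Y_i.
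\]
The channel uses are independent, so $\E[f+g|Z'^k]=0$. On the other hand,
$\E[f\bar g]=-\rho^k$, where $\rho=v^*(\Pi+S)v$. Thus (\ref{eq:key2}) gives
$\re\rho^k\geq0$ for every $k\geq1$. A complex number outside $[0,\infty)$ has
a power with negative real part, so $\rho$ is real. Hence $v^*Sv$ is real for
every complex $v$, which means that $S=S^T$.

\item {\bf Dominance.}
Take $k=1$, a real $v\in\mathcal R$, and $u=2Lv-(\Pi+S)v$. With
$f=u^T\tilde X$ and $g=v^TY$, we have $\E[f+g|Z']=2v^TZ'$. So (\ref{eq:key2})
becomes
\[
8v^TLv-4v^T(\Pi+S)v\leq4v^TLv,
\]
that is, $v^TK_Uv\leq v^TSv$. The symmetric matrices $S$ and $K_U$ both vanish
on $\mathcal R^\perp$, so $S\succeq K_U$.
\end{enumerate}
\end{proof}

Propositions \ref{prop:joint} and \ref{prop:cov} prove the necessity in part
2 of Theorem \ref{th:main}.

\section{Proof of the Converse}\label{sec:conv}

We return to the original input $X\in\R^n$, with $H_M=GH_E$. In both cases
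below, Eve adds independent Gaussian noise to $GZ$. The arguments are the
classical ones \cite{CK,MW}, and they hold at any power.

\subsection{The conditions are sufficient}

\begin{prop}
If $U$ is Gaussian and $K_U\preceq\id$, then $C_S=0$.
\end{prop}
\begin{proof}
Let $W$ be an independent Gaussian vector with mean $-\E U$ and covariance
$\id-K_U$. Given $X$, the vectors $GZ+W$ and $Y$ have the same law. Eve can
therefore run Bob's decoder with the same error probability. By Fano's
inequality, her equivocation rate tends to zero with that probability.
\end{proof}

\begin{prop}\label{prop:convkey}
If $(V_M,U)$ is jointly Gaussian and $S=S^T\succeq K_U$, then $C_K=0$.
\end{prop}
\begin{proof}
Let $W$ be an independent centered Gaussian vector with covariance $S-K_U$.
Set
\[
J=GZ+W=H_MX+(U+W),\qquad D=V_M-U-W,
\]
so that $Y=J+D$. We have
\[
\Cov(D,U+W)=S-K_U-(S-K_U)=0.
\]
These vectors are jointly Gaussian, so $D$ and $U+W$ are independent.

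Consider any protocol. Let $\mathsf A$ consist of Alice's private randomness
and all the vectors $U_t+W_t$. Let $\mathsf B$ consist of Bob's private
randomness and all the vectors $D_t$. Then $\mathsf A$ and $\mathsf B$ are
independent. List the variables $J_t$ and the public messages in the order in
which they appear, and call this list $T$. Each entry is a function of the
earlier entries and of only one of $\mathsf A$ and $\mathsf B$. Appending such
an entry preserves the conditional independence of $\mathsf A$ and $\mathsf B$.
Hence they are independent given $T$.

The key $K_A$ is a function of $(\mathsf A,T)$, and $K_B$ is a function of
$(\mathsf B,T)$. Moreover, $W^\ell$ is independent of $(K_A,Z^\ell,F)$.
Therefore
\[
H(K_A|Z^\ell,F)\leq H(K_A|T)=H(K_A|T,K_B)\leq H(K_A|K_B).
\]
By Fano's inequality, the last term is at most $1+\epsilon\ell R$. So no
positive rate is achievable.
\end{proof}

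This completes the proof of Theorem \ref{th:main}.

\subsection{Eavesdroppers with more antennas}\label{sec:more}

A spare antenna can tell Eve something about her own noise, and the theorem
may then fail. Take $n=n_M=1$, $H_M=1$ and $H_E=(1,1)^T$. Let
$B\in\{0,1\}$ be a uniform bit, and let $N$ and $N'$ be standard Gaussian, all
three independent. Fix $0<\sigma_0<\sigma_1\leq1$, and put
\[
V_E=(\sigma_BN,\ \sigma_BN+B)^T,\qquad
V_M=\sigma_BN+\sqrt{1-\sigma_B^2}\,N'.
\]
The noise $V_M$ is standard Gaussian. Eve recovers $B=Z_2-Z_1$, and $Y$ is
obtained from $Z$ by means of the independent variable $N'$. The proof of
Proposition \ref{prop:convkey} applies with $J=Z$, and with $N'$ in place of
$D$. It gives $C_S=C_K=0$. Yet for every $G$ with $GH_E=H_M$, the noise $GV_E$
is a mixture of two Gaussians with different variances, so it is not Gaussian.

One conclusion survives for any number of antennas and any $H_E$. Suppose that
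$V_E=H_EV+V'$, where $V'$ is independent of $(V,V_M)$. Eve is then no stronger
than an eavesdropper who observes $X+V$. By Theorem \ref{th:main}, if $H_MV$ is
not Gaussian then $C_S>0$, and if $(V_M,H_MV)$ is not jointly Gaussian then
$C_K>0$.

\section{Conclusion}

We characterized the additive noises with which an eavesdropper of full row
rank can prevent all secrecy over a Gaussian MIMO link, without and with public
discussion. In both cases the noise that matters must be Gaussian, and secrecy
is impossible only when Eve can prove it so by a linear degradation of her
observation. We have not determined the values of $C_S$ and $C_K$ for
non-Gaussian noise. Nor have we found the condition that replaces Theorem
\ref{th:main} when Eve has more antennas than Alice.

\section*{Appendix}

The first lemma is the core of the classical proof of Cram\'er's theorem
\cite{Cramer}.

\begin{lemma}\label{lem:had}
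Let $W$ be a real random variable with $\E e^{sW}\leq e^{C(1+s^2)}$ for all
real $s$. If $\E e^{sW}\neq0$ for all complex $s$, then $W$ is Gaussian.
\end{lemma}
\begin{proof}
The function $\E e^{sW}$ is entire, and its modulus is at most
$\E e^{(\re s)W}$. It therefore has order at most two. Since it has no zero,
Hadamard's factorization theorem shows that it equals $e^{q(s)}$, where $q$ is a
polynomial of degree at most two and $q(0)=0$. Differentiating at zero gives
$q(s)=s\,\E W+s^2\operatorname{Var}(W)/2$.
\end{proof}

\begin{lemma}\label{lem:jam}
Let $h$ be a square integrable complex random variable, and let $Z'$ and $V$
be random vectors. Let $\Xi$ be a standard Gaussian vector of the same
dimension as $V$, independent of $(h,Z',V)$. Then
\[
\lim_{\sigma\to\infty}\|\E[h|Z',V+\sigma\Xi]\|=\|\E[h|Z']\|.
\]
\end{lemma}
\begin{proof}
Conditional expectation is a contraction of $L^2$, so it is enough to treat
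$|h|\leq c$. Let $\tau_\sigma$ be the total variation distance between the laws
of $(h,Z',V+\sigma\Xi)$ and $(h,Z',\sigma\Xi)$. It is at most the average over
$V$ of the distance between two Gaussian laws with covariance $\sigma^2\id$ and
means $V$ and $0$. So $\tau_\sigma\to0$, by dominated convergence.

Under either law, the minimum mean square error in estimating $h$ from the
other two variables is attained by an estimator bounded by $c$. The two minimum
errors therefore differ by at most $4c^2\tau_\sigma$. They are equal to
$\|h\|^2-\|\E[h|Z',V+\sigma\Xi]\|^2$ and $\|h\|^2-\|\E[h|Z']\|^2$.
\end{proof}

\end{document}
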